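\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{nicefrac}
\usepackage[linesnumbered,boxed,vlined]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\OPT}{OPT}

\title{A Short Proof for Online Matching with General Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2019, Gamlath, Kapralov, Maggiori, Svensson and Wajc proved that a randomized online matching algorithm can beat the competitive ratio $\nicefrac12$ of greedy when the vertices of a general graph arrive in adversarial order. Their proof rests on a long study of the correlations created by rounding a fractional matching. We give a short, self-contained proof of their theorem, with an explicit constant. Our rounding occasionally discards an unmatched vertex, in such a way that the expected next state is an affine function of the current one. All the correlations that matter are then controlled by one variance inequality, which follows by induction from the law of total variance.
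\end{abstract}

\section{Introduction}\label{sec:intro}

Online matching is among the oldest problems in competitive analysis. A graph is revealed piece by piece, and the algorithm commits to the edges of a matching as it goes. Greedy always obtains half of the optimum, and no deterministic algorithm guarantees more. Karp, Vazirani and Vazirani~\cite{KVV} showed that randomization raises the ratio to $1-\nicefrac1e$ if the graph is bipartite and one side is present from the start.

For more general arrivals, the value of randomization was determined much later, by Gamlath, Kapralov, Maggiori, Svensson and Wajc~\cite{GKMSW}. It is of no use when edges arrive one by one, but it does help when vertices do. The first result has a short proof. The second, which is the main theorem of their paper, has a long and delicate one. In this paper we replace it with an elementary argument.

\subsection{Prior Work and Our Results}

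The input is chosen by an oblivious adversary. We write $\OPT$ for the size of a maximum matching, and call an algorithm \emph{$\alpha$-competitive} if its expected matching size is at least $\alpha\cdot\OPT$ on every input. A \emph{fractional} algorithm irrevocably gives each edge a value $x_e\ge0$ when the edge is revealed, subject to $\sum_{e\ni u}x_e\le1$ for all vertices $u$, and earns $\sum_e x_e$.

\paragraph{Edge Arrivals.}
Here each edge must be accepted or rejected as soon as it appears. This model is settled by the following theorem.

\begin{thm}[\cite{GKMSW}]\label{thm:edge}
Under edge arrivals, no fractional or randomized algorithm is $\alpha$-competitive for a constant $\alpha>\nicefrac12$, even on bipartite graphs.
\end{thm}

We claim nothing new for this model. Section~\ref{sec:edge} recalls the proof in one paragraph, so that both results of~\cite{GKMSW} are proved here.

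\paragraph{General Vertex Arrivals.}
Here each vertex arrives with its edges to earlier vertices. The algorithm may match it at once to an unmatched neighbor, or leave it for a later arrival. The graph need not be bipartite. Wang and Wong~\cite{WW} gave a $0.526$-competitive fractional algorithm, Tang and Zhang~\cite{TZ} obtained the same ratio by a water-filling rule, and Tang~\cite{Tang} recently proved this ratio optimal. Gamlath et al.~\cite{GKMSW} rounded an algorithm of Wang and Wong to get an integral ratio of $\nicefrac12+\Omega(1)$, with an unspecified constant. Both the survey~\cite{HTW} and Tang~\cite{Tang} list theirs as the only nontrivial integral algorithm, and we know of no other proof of their theorem.

General rounding schemes developed since then do not directly give one. The scheme of Saberi and Wajc~\cite{SW} loses a factor close to two, and that of Blikstad, Svensson, Vintan and Wajc~\cite{BSVW} is nearly lossless only if all edge values are small.

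Our contribution is a new proof of the theorem of~\cite{GKMSW}, in the following explicit form.

\begin{thm}\label{thm:vertex}
There is a randomized $\left(\nicefrac12+10^{-8}\right)$-competitive algorithm for online matching in general graphs under adversarial vertex arrivals.
\end{thm}

The proof relies on no earlier result, and its constants are chosen for ease of checking. The algorithm is also simple to run. It stores one number and one bit per vertex and, unlike the algorithm of~\cite{GKMSW}, never has to estimate probabilities by simulating itself.

\subsection{Our Techniques}

We keep the starting point of~\cite{GKMSW}. We compute a fractional matching $x$ with ratio $\nicefrac12+\Omega(\eps)$, and try to match an arriving vertex $v$ to each free neighbor $u$ with probability $z_u=x_{uv}/\Pr[u\text{ is free}]$. This is possible when $\sum_u z_u\le1$. Otherwise, as observed in~\cite{GKMSW} for the algorithm used there, the sum is $1+O(\eps)$ and every $z_u$ is $O(\sqrt\eps)$. Scaling the $z_u$ down would cost more than the fractional algorithm gains. To do better one must show that the neighbors of $v$ do not tend to be free all at once.

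Gamlath et al.\ let $v$ sample a second neighbor, and study the random graph formed by the samples. They condition on certified paths in this graph, bound the weights of the sets of arcs that could block these paths, and couple the conditional and unconditional processes. This handles the ``good'' vertices, and a charging argument shows that few vertices are bad.

We avoid all of these steps by changing the rounding. Our algorithm \emph{marks} vertices, and a marked vertex is never used again. All matched vertices are marked, and so are a few others. We choose the marking probabilities to be \emph{affine} functions of the indicators $F_u$ of being unmarked. Then $\E[F_u]$ is known exactly. Moreover, conditional expectation takes a linear form in the new indicators to a linear form in the old ones, plus a constant. This allows a direct induction showing that
\[
\Var\Big(\sum_u a_uF_u\Big)\le 6\sum_u a_u^2\qquad\text{for all real }(a_u).
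\]
The loss at an arrival is at most $\eps$ times the standard deviation of $\sum_u z_uF_u$, and it occurs only when $\sum_u z_u^2=O(\eps)$. The relative loss is thus $O(\eps^{3/2})$ at \emph{every} vertex, which is less than the gain of $\Omega(\eps)$.

Several ingredients come from earlier work. Cohen and Wajc~\cite{CW} mark unmatched vertices to keep marginals exact, and bound the resulting loss by a deviation from the mean. Their setting is one-sided arrivals, where negative correlation is available. In our setting positive correlations occur, and the new ingredients are the affine rule for marking the \emph{arriving} vertex and the variance induction that it permits. Neighbors are selected by systematic sampling~\cite{Madow}. The fractional algorithm is an instance of the water-filling scheme of~\cite{TZ}, with a primal-dual analysis in the manner of~\cite{WW,TZ}. We pick a cubic stopping rule, for which this analysis amounts to completing two squares.

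\section{Edge Arrivals}\label{sec:edge}

The instance and the weights below are those of~\cite{GKMSW}, with their dual LP solution read as a double count.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
A randomized algorithm yields a fractional one through its matching probabilities, so consider an $\alpha$-competitive fractional algorithm. Let $n$ be even and take vertices $u_1,\dots,u_n$ and $v_1,\dots,v_n$. In round $k=1,\dots,n$, reveal the $k$ disjoint edges $\{u_i,v_j\}$ with $i+j=k+1$. Let $x_{ij}$ be the value given to $\{u_i,v_j\}$. The input may end after any round, so the total value after round $k$ is at least $\alpha k$. Sum this over $k$. The edge $\{u_i,v_j\}$ is counted $w_i+w_j$ times, where $w_i=\frac n2+1-i$. Since each vertex carries value at most one,
\[
\alpha\cdot\frac{n(n+1)}2\le\sum_{i+j\le n+1}(w_i+w_j)\,x_{ij}\le2\sum_{i=1}^n\max\{w_i,0\}=\frac{n(n+2)}4 .
\]
Hence $\alpha\le\frac12+\frac1{2n+2}$ for every even $n$.
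\end{proof}

\section{General Vertex Arrivals}\label{sec:vertex}

We now prove Theorem~\ref{thm:vertex}. Section~\ref{sec:fractional} gives the fractional algorithm, and Section~\ref{sec:warmup} shows how close it comes to admitting a lossless rounding. Section~\ref{sec:algorithm} presents our rounding, which is analyzed in Section~\ref{sec:analysis}.

Fix the input graph, its arrival order, and a parameter $\eps\in[0,\nicefrac1{10}]$. We write $N_v$ for the set of neighbors of $v$ that arrive before $v$, and $a^+=\max\{a,0\}$.

\subsection{Finding a fractional solution}\label{sec:fractional}

Each vertex $u$ keeps its residual capacity $p_u=1-\sum_{e\ni u}x_e$. An arriving vertex lowers the capacities of its neighbors to a common threshold $t$, chosen so that the value it collects is
\[
h(t):=t+\eps t^2(1-t).
\]
On $[0,1]$ the function $h$ increases strictly from $0$ to $1$, and $t\le h(t)\le(1+\eps/4)\,t$.

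\begin{algorithm}[ht]
\DontPrintSemicolon
\ForEach{arriving vertex $v$}{
Find $t\in[0,1]$ with $\sum_{u\in N_v}(p_u-t)^+=h(t)$, and let $\mu\gets h(t)$.\;
\ForEach{$u\in N_v$}{
$x_{uv}\gets(p_u-t)^+$ and $p_u\gets\min\{p_u,t\}$.\;
}
$p_v\gets1-\mu$.\;
}
\caption{Fractional matching}\label{alg:frac}
\end{algorithm}

Suppose that all capacities lie in $(0,1]$ when $v$ arrives. The left side of the equation for $t$ is continuous and non-increasing, and vanishes at $t=1$. So there is a unique solution, it satisfies $t<1$, and it is positive unless $N_v=\emptyset$. The capacities therefore remain in $(0,1]$, and $x$ is a fractional matching. Note that $\mu=\sum_{u\in N_v}x_{uv}$.

\begin{lem}\label{lem:frac}
Algorithm~\ref{alg:frac} satisfies $\OPT\le(2-\eps/125)\sum_e x_e$.
\end{lem}

\begin{proof}
Let $\eta=\eps/25$, and give each vertex $u$ that has arrived the dual value $y(p_u)$, where
\[
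y(p):=\Big(1+\frac\eta{10}\Big)(1-p)-\eta\,(p-p^3).
\]
We have $y(1)=0$ and $-y'(p)=1+\frac\eta{10}+\eta(1-3p^2)\ge\frac9{10}$ on $[0,1]$. Thus dual values are nonnegative and only grow with time. We show that they form a fractional vertex cover of total value at most $(2-\eta/5)\sum_e x_e$. The lemma follows by summing the cover constraints over a maximum matching.

\emph{Feasibility.} Let $u\in N_v$. After the arrival of $v$ we have $p_u\le t$ and $p_v=1-\mu$. Since $\mu-t=25\eta t^2(1-t)$,
\begin{align*}
y(p_u)+y(p_v)&\ge y(t)+y(1-t)+\tfrac9{10}(\mu-t)\\
&=1+\tfrac\eta{10}-3\eta t(1-t)+\tfrac{45}2\eta t^2(1-t)\\
&\ge1+\tfrac\eta{10}(1-t)(1-15t)^2\ \ge\ 1 .
\end{align*}

\emph{Cost.} When $v$ arrives, its neighbors lose a total capacity of $\mu$, all of it at levels $p\ge t$. Their dual values therefore rise by at most $\mu\big(1+\frac\eta{10}+\eta(1-3t^2)\big)$ in total. The new vertex receives $y(1-\mu)=\mu\big(1+\frac\eta{10}-\eta(1-\mu)(2-\mu)\big)$. The total increase is at most
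\[
\mu\Big(2+\frac\eta5-\eta\,\big(1-3\mu+\mu^2+3t^2\big)\Big).
\]
From $\mu\le1.025\,t$ we get $3t^2\ge\frac{11}4\mu^2$, and so
\[
1-3\mu+\mu^2+3t^2\ge1-3\mu+\tfrac{15}4\mu^2=\tfrac25+\tfrac{15}4\big(\mu-\tfrac25\big)^2\ge\tfrac25 .
\]
Thus the dual grows by at most $(2-\eta/5)\mu$, while $\sum_e x_e$ grows by $\mu$.
\end{proof}

\subsection{Warmup: when rounding is lossless}\label{sec:warmup}

Consider the arrival of $v$. Sums over $u$ will range over all earlier vertices. With $p_u$ denoting the capacity just before the arrival, let
\[
z_u:=x_{uv}/p_u\ \text{ for }u\in N_v,\qquad z_u:=0\ \text{ for }u\notin N_v,\qquad s:=\sum_u z_u .
\]
Like $t$ and $\mu$, these numbers are determined by the input and are not random.

\begin{lem}\label{lem:z}
At every arrival, $z_u\le\nicefrac23$ for all $u$, and $s+\sum_u z_u^2\le1+\eps t(1-t)$.
\end{lem}

\begin{proof}
We may assume $N_v\neq\emptyset$, so $t>0$. For $u\in N_v$ we have $z_u=(1-t/p_u)^+$, and hence $z_u/(1-z_u)=x_{uv}/t$. Therefore
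\[
\sum_u\frac{z_u}{1-z_u}=\frac{h(t)}t=1+\eps t(1-t).
\]
Each term is at most $2$, so $z_u\le\nicefrac23$. Each term is also at least $z_u+z_u^2$.
\end{proof}

If $\eps=0$, then $s\le1$ always. We can then pick one neighbor $u$ with probability $z_u$ and match it if it is free. By induction $u$ is free with probability $p_u$, so each edge is matched with probability $x_e$. This is the $\nicefrac12$-competitive warmup algorithm of~\cite{GKMSW}.

For $\eps>0$, the sum $Z$ of the $z_u$ over the free neighbors may exceed one. The obvious remedy is to match $v$ with probability $\min\{Z,1\}$, but this is not an affine function of the state. We instead pull $Z$ slightly toward its mean.

\subsection{An improved algorithm}\label{sec:algorithm}

Vertices arrive unmarked, and marks are permanent. Let $F_u$ be the indicator that $u$ is unmarked. In Algorithm~\ref{alg:round}, $F=(F_u)_u$ refers to the moment just before $v$ arrives.

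\begin{algorithm}[ht]
\DontPrintSemicolon
$M\gets\emptyset$.\;
\ForEach{arriving vertex $v$}{
Obtain $t$, $\mu$, $(z_u)$ and $s$ from Algorithm~\ref{alg:frac}.\;
Let $\lambda\gets\eps t$ if $s>1$, and $\lambda\gets0$ otherwise.\;
Let $Z\gets\sum_u z_uF_u$ and $R\gets(1-\lambda)Z+\lambda\mu$.\;
Split $[0,Z)$ into half-open intervals $I_u$ of length $z_u$, one for each unmarked $u\in N_v$, in order of arrival.\;
Draw $\xi$ uniformly from $[0,1)$.\;
Mark each $u$ whose interval contains $\xi$ or $\xi+1$.\;
\If{$\xi<R$}{
Mark $v$. If $\xi\in I_u$ for some $u$, add $\{u,v\}$ to $M$.\;
}
}
\caption{Randomized matching under general vertex arrivals}\label{alg:round}
\end{algorithm}

An edge joins $M$ only if both endpoints were unmarked, and both are marked in that step. So $M$ is a matching.

The choice of $\lambda$ guarantees that
\begin{equation}\label{eq:lambda}
(1-\lambda)s+\lambda\mu\le1 .
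\end{equation}
This is clear if $s\le1$. Otherwise put $\sigma=\eps t(1-t)=\lambda(1-t)$. Then $\mu=(1+\sigma)t$, and $s\le1+\sigma$ by Lemma~\ref{lem:z}. So the left side is at most $(1+\sigma)(1-\lambda+\lambda t)=1-\sigma^2$. Since $0\le Z\le s$, it follows that $R\in[0,1]$.

Let $Q_u$ and $Q_v$ indicate that $u$ and $v$, respectively, become marked during this arrival. Each $I_u$ lies in $[0,2)$ and has length less than one, so it contains $\xi$ or $\xi+1$ with probability exactly $z_u$. Hence
\begin{equation}\label{eq:affine}
\E[Q_u\mid F]=z_uF_u,\qquad\E[Q_v\mid F]=R=(1-\lambda)\sum_u z_uF_u+\lambda\mu .
\end{equation}
Both expressions are affine in $F$. Note also that at most two earlier vertices become marked.

\begin{lem}\label{lem:marginals}
After every arrival, $\E[F_u]=p_u$ for all vertices $u$ present. At every arrival, $\E[Z]=\mu$.
\end{lem}

\begin{proof}
Suppose that the first claim holds just before $v$ arrives. Then $\E[Z]=\sum_u z_up_u=\mu$. By~\eqref{eq:affine}, we get $\E[F_u-Q_u]=p_u-z_up_u$ and $\E[1-Q_v]=1-\mu$. These are the new capacities of $u$ and $v$.
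\end{proof}

\subsection{Analysis}\label{sec:analysis}

\subsubsection{Bounding the Rounding Loss}

We show that the rounding is nearly lossless at each arrival.

\begin{thm}\label{thm:loss}
For every vertex $v$,
\[
\Pr[v\text{ is matched on arrival}]\ge\Big(1-\frac58\,\eps^{3/2}\Big)\sum_{u\in N_v}x_{uv}.
\]
\end{thm}

The only information about correlations that we need is the following key lemma.

\begin{lem}\label{lem:key}
After every arrival, and for all fixed real numbers $a_u$ indexed by the vertices present,
\[
\Var\Big(\sum_u a_uF_u\Big)\le6\sum_u a_u^2 .
\]
\end{lem}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
Vertex $v$ is matched on arrival exactly when $\xi<\min\{Z,R\}$. We have $\min\{Z,R\}=Z-\lambda(Z-\mu)^+$, and this number lies in $[0,1]$. As $\E[Z]=\mu$, the probability in question equals
\[
\mu-\lambda\,\E\big[(Z-\mu)^+\big]=\mu-\frac\lambda2\,\E|Z-\mu|\ge\mu-\frac\lambda2\sqrt{\Var(Z)} .
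\]
If $s\le1$, then $\lambda=0$ and nothing is lost. If $s>1$, then Lemma~\ref{lem:z} gives $\sum_u z_u^2\le\eps/4$, so $\Var(Z)\le6\eps/4$ by Lemma~\ref{lem:key}. Since $\lambda=\eps t\le\eps\mu$, the loss is at most $\frac{\sqrt6}4\eps^{3/2}\mu\le\frac58\eps^{3/2}\mu$.
\end{proof}

\subsubsection{Proof of the Key Lemma}

Each arrival adds variance through its fresh random choice, but it also contracts the coefficients of the old indicators. We check that the contraction pays for the added variance.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We use induction on the number of arrivals, starting from the empty graph. Suppose that the bound holds for all coefficients just before $v$ arrives, and let $F$ be the vector of indicators at that time. A linear form in the indicators after the arrival can be written as
\[
L=\sum_u a_u(F_u-Q_u)+b\,(1-Q_v),
\]
and we must show that $\Var(L)\le6\sum_u a_u^2+6b^2$. We bound the two terms of the law of total variance,
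\[
\Var(L)=\E\big[\Var(L\mid F)\big]+\Var\big(\E[L\mid F]\big).
\]

\emph{The first term.} At most two of the $Q_u$ are nonzero, so $(\sum_u a_uQ_u)^2\le2\sum_u a_u^2Q_u$. Also $\Var(Q_v\mid F)\le\nicefrac14$. Using $\Var(A+B)\le2\Var(A)+2\Var(B)$ and~\eqref{eq:affine},
\begin{equation}\label{eq:fresh}
\Var(L\mid F)\le2\,\E\Big[\Big(\sum_u a_uQ_u\Big)^2\ \Big|\ F\Big]+\frac{b^2}2\le4\sum_u z_ua_u^2+\frac{b^2}2 .
\end{equation}

\emph{The second term.} Let $c=(1-\lambda)b$. By~\eqref{eq:affine},
\[
\E[L\mid F]=b(1-\lambda\mu)+\sum_u\big((1-z_u)a_u-z_uc\big)F_u .
\]
The coefficients here are not random, so the induction hypothesis applies. For $0\le z\le\nicefrac23$ and real $a$, we have $z(1-z)\ge z/3$ and $(a+c)^2\ge c^2/2-a^2$. Therefore
\begin{align*}
\big((1-z)a-zc\big)^2&=(1-z)a^2+zc^2-z(1-z)(a+c)^2\\
&\le(1-z)a^2+zc^2-\frac z3\Big(\frac{c^2}2-a^2\Big)=\Big(1-\frac{2z}3\Big)a^2+\frac56\,zc^2 .
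\end{align*}
By Lemma~\ref{lem:z} this applies to every $z_u$. Moreover, $sc^2\le(1-\lambda)s\,b^2\le b^2$ by~\eqref{eq:lambda}. Hence
\begin{equation}\label{eq:old}
\Var\big(\E[L\mid F]\big)\le6\sum_u\big((1-z_u)a_u-z_uc\big)^2\le\sum_u(6-4z_u)a_u^2+5b^2 .
\end{equation}

Adding~\eqref{eq:old} to the expectation of~\eqref{eq:fresh} gives $\Var(L)\le6\sum_u a_u^2+\frac{11}2b^2$, which completes the induction.
\end{proof}

\subsubsection{Calculating the Competitive Ratio}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Each edge of $M$ is added at the arrival of its later endpoint. Summing Theorem~\ref{thm:loss} over all vertices and applying Lemma~\ref{lem:frac}, we obtain
\[
\E|M|\ge\Big(1-\frac58\,\eps^{3/2}\Big)\sum_e x_e\ge\frac{1-\frac58\eps^{3/2}}{2-\eps/125}\cdot\OPT .
\]
Take $\eps=200^{-2}$. Then $\frac58\eps^{3/2}<8\cdot10^{-8}$ and $\eps/125=2\cdot10^{-7}$, so Algorithm~\ref{alg:round} has competitive ratio at least
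\[
\frac12\cdot\frac{1-8\cdot10^{-8}}{1-10^{-7}}\ge\frac12+10^{-8}.\qedhere
\]
\end{proof}

\end{document}
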